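\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Wolff--Denjoy theorems without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Wolff--Denjoy theorem for every proper metric with convex balls on a bounded strictly convex domain in $\mathbb{R}^{n}$. No geodesics are needed. The convergence obeys an estimate that does not depend on the map, and in uniformly convex Banach spaces this estimate requires no compactness. For arbitrary convex domains we show that the attractor is star-shaped under a condition on horoballs, which we verify for the Kobayashi distance. An example in $\mathbb{R}^{3}$ shows that convexity of balls alone is not enough for this.
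\end{abstract}

\maketitle

\section{Introduction}

Wolff and Denjoy proved that all orbits of a fixed-point-free holomorphic self-map of the unit disc $\Delta$ tend to one point of the unit circle. Beardon \cite{Be} and Karlsson \cite{Ka} turned this into a statement about nonexpansive maps of metric spaces, which applies to Hilbert's metric on a strictly convex domain. The Kobayashi distance on such a domain was treated by Budzy\'{n}ska \cite{Bu1} and by Abate and Raissy \cite{AbRa}; see \cite{BKR,Bu2} for compact and condensing maps in Banach spaces, and \cite{BM,NS} for the approach through visibility of geodesics.

Huczek and Wi\'{s}nicki \cite[Theorem 4.5]{HW} found a common generalization of the two cases. They proved the Wolff--Denjoy theorem for any complete \emph{geodesic} metric $d$ on a bounded strictly convex domain $D\subset\mathbb{R}^{n}$ that induces the usual topology and has convex balls, that is,
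\begin{equation}
d(sx+(1-s)y,z)\leq\max\{d(x,z),d(y,z)\},\qquad x,y,z\in D,\ s\in[0,1].
\tag{C}\label{C}
\end{equation}
In Banach spaces their theorem requires the metric to be $(1,\kappa)$-quasi-geodesic and the map to be compact.

Without strict convexity the iterates may diverge, even for a holomorphic map of a smooth convex domain with no analytic discs in the boundary \cite{BO}. One then tries to locate the attractor $\Omega_{f}$, the set of accumulation points of all orbits. For Hilbert's metric, Karlsson and Noskov \cite{KaNo} showed that it is \emph{star-shaped}: there is $\xi\in\partial D$ such that $\Omega_{f}$ lies in
\[
\ch(\xi)=\{\eta\in\partial D:[\xi,\eta]\subset\partial D\}.
\]
For the Kobayashi distance the results of \cite{AbRa} give the weaker inclusion $\Omega_{f}\subset\ch(\ch(\xi))$. Huczek \cite{Hu} established this inclusion for all $(1,\kappa)$-quasi-geodesic metrics with convex balls.

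Our first aim is to dispense with geodesics. In Section 3 we consider a metric space $(Y,d)$ lying in a larger space $(\overline{Y},\overline{d})$, and we ask that for every $\varepsilon>0$ there be a nonempty bounded set $Q_{\varepsilon}\subset Y$ with
\begin{equation}
d(y,Q_{\varepsilon})\leq d(x,y)\quad\text{whenever}\quad\overline{d}(x,y)\geq\varepsilon.
\tag{Q}\label{Q}
\end{equation}
This follows from Beardon's axioms, and also from Axiom 3 of \cite{HW} in a proper geodesic space. Theorem \ref{abstract} shows that under (\ref{Q}) an unbounded orbit is within $2\varepsilon$ of the Wolff point whenever it is outside a ball that does not depend on the map. The proof is Karlsson's argument with record times \cite{Ka}, except that distances are measured from the set $Q_{\varepsilon}$ and not from a base point.

In a strictly convex domain the midpoints of long chords form a suitable set $Q_{\varepsilon}$. In Section 4 we thus remove the geodesic and quasi-geodesic hypotheses from \cite[Theorems 4.5 and 5.4]{HW} (Theorem \ref{strict}), and we treat noncompact maps of uniformly convex domains. We also show that properness cannot be weakened to completeness.

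The rest of the paper asks whether (\ref{C}) forces the attractor to be star-shaped in an arbitrary convex domain. In Section 5 we prove that $\Omega_{f}\subset\ch(\ch(\xi))$ holds without geodesics, and that $\Omega_{f}\subset\ch(\xi)$ provided each segment ending at a boundary point meets all small horoballs centered there (Theorem \ref{star}). Section 6 shows that the Kobayashi distance of every bounded convex domain has this property. Its small horoballs are therefore nonempty, which settles a question raised in \cite[Section 2]{HW}, and the Karlsson--Noskov theorem holds for it. In Section 7 we show that the answer to the general question is negative. The metric constructed there is not geodesic, and we do not know whether a geodesic example exists.

\section{Preliminaries}

Throughout, $(Y,d)$ is an open dense subset of a metric space $(\overline{Y},\overline{d})$, the two metrics induce the same topology on $Y$, and $\partial Y=\overline{Y}\setminus Y$. Open and closed balls $B(x,r)$, $\bar{B}(x,r)$ and bounded sets refer to $d$. Closures, compactness and limits refer to $\overline{d}$. A map $f:Y\to Y$ is \emph{nonexpansive} if it is $1$-Lipschitz for $d$, and \emph{compact} if $\overline{f(Y)}$ is compact. The orbits of a nonexpansive map are all bounded or all unbounded. We say that $Y$ is \emph{$(1,\kappa)$-quasi-geodesic} if any two points are joined by a map $\sigma:[0,l]\to Y$ with $|d(\sigma(s),\sigma(t))-|s-t||\leq\kappa$. We keep the numbering of the axioms used in \cite{HW}; in each of them $w\in Y$ is arbitrary.\medskip

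\noindent\textbf{Axiom 1'}. If $x_{n}\to\xi\in\partial Y$, then $d(x_{n},w)\to\infty$.\medskip

\noindent\textbf{Axiom 2}. If $\{x_{n}\}$ and $\{y_{n}\}$ have distinct limits in $\partial Y$, then
\[
d(x_{n},y_{n})-\max\{d(x_{n},w),d(y_{n},w)\}\to\infty.
\]

\noindent\textbf{Axiom 3'}. If $\{x_{n}\}$ and $\{y_{n}\}$ have distinct limits in $\partial Y$, then
\[
d(x_{n},y_{n})-d(y_{n},w)\nrightarrow-\infty.
\]

Ca\l ka's theorem (\cite{Ca}, see also \cite[Theorem 2.1]{HW}) states that in a proper metric space an unbounded orbit of a nonexpansive map has no bounded subsequence. We use it in the following form.

\begin{lemma}\label{calka}
Assume Axiom 1'. If an orbit $\{f^{n}(x)\}$ of a nonexpansive map is unbounded and has compact closure, then $d(x,f^{n}(x))\to\infty$.
\end{lemma}

\begin{proof}
The part of the closure that lies in $Y$ is $f$-invariant, and it is proper by Axiom 1'.
\end{proof}

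An index $m$ is a \emph{record} of a real sequence $\{u_{n}\}$ if $u_{m}>u_{n}$ for all $n<m$. A sequence that is unbounded above has infinitely many records and tends to $\infty$ along them.

When $Y=D$ is a convex domain in a Banach space, $\overline{Y}$ is its closure with the norm metric, and $\dist$ denotes distance in the norm. By a bounded domain we mean one that is bounded in norm. For a bounded domain in $\mathbb{R}^{n}$, Axiom 1' says precisely that $d$ is proper, and every self-map is compact. The domain is \emph{strictly convex} if $\partial D$ contains no nontrivial segment. We put $\ch(L)=\bigcup_{\xi\in L}\ch(\xi)$ for $L\subset\partial D$. The next lemma is taken from the proof of \cite[Theorem 5.4]{HW}.

\begin{lemma}\label{fix}
Let $(D,d)$ satisfy Axiom 1' and (\ref{C}). A compact nonexpansive map $f:D\to D$ without fixed points has unbounded orbits.
\end{lemma}

\begin{proof}
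If $\{f^{n}(x)\}$ had finite diameter $r$, the set of all $z\in D$ satisfying $\limsup_{n}d(z,f^{n}(x))\leq r$ would be nonempty, convex, $f$-invariant and, by Axiom 1', closed in norm. Schauder's theorem would give a fixed point.
\end{proof}

Abate's \emph{small horoball} \cite{Ab} with center $\eta\in\partial D$, pole $z\in D$ and radius $r\in\mathbb{R}$ is
\[
E_{z}(\eta,r)=\{p\in D:\limsup_{y\to\eta}\,(d(p,y)-d(z,y))\leq r\}.
\]

On a bounded convex domain, Hilbert's metric $d_{H}$ and, in the complex case, the Kobayashi distance $k_{D}$ induce the norm topology and satisfy Axiom 1' and (\ref{C}) (see \cite[Sections 2 and 5]{HW}). For both metrics, sets at positive distance from $\partial D$ are bounded. Segments are $d_{H}$-geodesics. We normalize $k_{\Delta}(0,r)=\artanh r$. By Lempert's theorem \cite{Le}, extended to Banach spaces in \cite{DTV},
\begin{equation}\label{lempert}
\begin{split}
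\tanh k_{D}(z,y)&=\inf\{|\zeta|:\varphi\in\mathrm{Hol}(\Delta,D),\ \varphi(0)=y,\ \varphi(\zeta)=z\}\\
&=\sup\{|F(z)|:F\in\mathrm{Hol}(D,\Delta),\ F(y)=0\}.
\end{split}
\end{equation}

\section{Wolff--Denjoy theorems in metric spaces}

We say that $A\subset Y$ \emph{satisfies} (\ref{Q}) if for every $\varepsilon>0$ there is a nonempty bounded set $Q_{\varepsilon}\subset Y$ such that (\ref{Q}) holds for all $x,y\in A$.

\begin{theorem}\label{abstract}
Suppose that $A\subset Y$ satisfies (\ref{Q}) and that $(\overline{A},\overline{d})$ is complete. Let $f:Y\to Y$ be a nonexpansive map with unbounded orbits and $f(Y)\subset A$. Then there is $\xi_{f}\in\partial Y$ such that, for all $x\in Y$, $\varepsilon>0$ and $n\geq1$,
\begin{equation}\label{est}
d(x,f^{n}(x))>2\sup_{q\in Q_{\varepsilon}}d(x,q)\quad\Longrightarrow\quad\overline{d}(f^{n}(x),\xi_{f})\leq2\varepsilon.
\end{equation}
If $d(x,f^{n}(x))\to\infty$ for some $x$, in particular if $f$ is compact and Axiom 1' holds, then $f^{n}\to\xi_{f}$ uniformly on bounded sets.
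\end{theorem}

\begin{proof}
Fix $x$ and $\varepsilon$. Put $x_{n}=f^{n}(x)$, $M=\sup_{q\in Q_{\varepsilon}}d(x,q)$ and $u_{n}=d(x_{n},Q_{\varepsilon})$. Suppose that $d(x,x_{n})>2M$, so that $u_{n}>M$, and let $m\geq n$ be a record of the unbounded sequence $\{u_{i}\}$. Since $u_{m-n}<u_{m}$, there is $q\in Q_{\varepsilon}$ with $d(q,x_{m-n})<u_{m}$. Hence
\[
d(f^{n}(q),x_{m})<d(x_{m},Q_{\varepsilon})\quad\text{and}\quad d(f^{n}(q),x_{n})\leq M<d(x_{n},Q_{\varepsilon}).
\]
By (\ref{Q}), both $x_{m}$ and $x_{n}$ are at $\overline{d}$-distance less than $\varepsilon$ from $f^{n}(q)$. Thus
\begin{equation}\label{two}
\overline{d}(x_{n},x_{m})<2\varepsilon.
\end{equation}
It follows that $\{x_{n}:d(x,x_{n})>2M\}$ has $\overline{d}$-diameter at most $4\varepsilon$. As $\varepsilon$ is arbitrary and $\overline{A}$ is complete, there is $\xi\in\overline{A}$ such that $x_{n_{i}}\to\xi$ whenever $d(x,x_{n_{i}})\to\infty$. A sequence converging in $Y$ is bounded, so $\xi\in\partial Y$. Letting $m\to\infty$ along the records in (\ref{two}) we get $\overline{d}(x_{n},\xi)\leq2\varepsilon$.

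The point $\xi$ does not depend on $x$. Indeed, if $y\in Y$ and $u_{n}>d(x,y)$, then (\ref{Q}) gives $\overline{d}(f^{n}(y),x_{n})<\varepsilon$. The last assertion follows from (\ref{est}), Lemma \ref{calka} and the inequality $d(y,f^{n}(y))\geq d(x,x_{n})-2d(x,y)$.
\end{proof}

Since (\ref{est}) is uniform in $f$, the continuity of the Wolff point, proved for the disc by Heins \cite{He}, carries over.

\begin{corollary}\label{heins}
Let $f,f_{1},f_{2},\ldots$ satisfy the hypotheses of Theorem \ref{abstract} with the same set $A$. If $f_{i}\to f$ pointwise, then $\xi_{f_{i}}\to\xi_{f}$.
\end{corollary}

\begin{proof}
Given $x$ and $\varepsilon$, choose $n$ for which the premise of (\ref{est}) holds. By nonexpansiveness $f_{i}^{n}(x)\to f^{n}(x)$, so the premise holds for $f_{i}$ when $i$ is large. Hence $\limsup_{i}\overline{d}(\xi_{f_{i}},\xi_{f})\leq4\varepsilon$.
\end{proof}

The next proposition shows that Theorem \ref{abstract} contains the Beardon--Karlsson theorem as well as \cite[Theorems 3.5 and 5.2]{HW}.

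\begin{proposition}
Suppose that $Y$ satisfies Axiom 2, or that it is $(1,\kappa)$-quasi-geodesic and satisfies Axiom 3'. Then every $A\subset Y$ with compact closure satisfies (\ref{Q}).
\end{proposition}

\begin{proof}
Fix $w\in Y$. If (\ref{Q}) fails, there are $\varepsilon>0$ and $x_{n},y_{n}\in A$ with $\overline{d}(x_{n},y_{n})\geq\varepsilon$ and
\[
d(x_{n},y_{n})<d(y_{n},\bar{B}(w,n))\leq d(y_{n},w).
\]
Neither point belongs to $\bar{B}(w,n)$, so along a subsequence they have distinct limits in $\partial Y$. This contradicts Axiom 2. If $\sigma$ is a $(1,\kappa)$-quasi-geodesic from $w$ to $y_{n}$ and $n\geq\kappa$, then $\sigma(n-\kappa)$ lies in $\bar{B}(w,n)$ at distance at most $d(y_{n},w)-n+3\kappa$ from $y_{n}$. So in the second case $d(x_{n},y_{n})-d(y_{n},w)\to-\infty$, which contradicts Axiom 3'.
\end{proof}

\section{Strictly convex domains}

From now on $D$ is a convex domain in a Banach space and $d$ induces the norm topology. Condition (\ref{C}) gives $d(y,\frac{x+y}{2})\leq d(x,y)$. Hence $A\subset D$ satisfies (\ref{Q}) as soon as each of the sets
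\begin{equation}\label{mid}
\Big\{\frac{x+y}{2}:x,y\in A,\ \|x-y\|\geq\varepsilon\Big\}
\end{equation}
is bounded, and any nonempty bounded superset can serve as $Q_{\varepsilon}$.

\begin{theorem}\label{strict}
Let $D$ be strictly convex and let $d$ satisfy Axiom 1' and (\ref{C}). If $f:D\to D$ is a compact nonexpansive map without fixed points, then the iterates $f^{n}$ converge uniformly on bounded sets to a point $\xi_{f}\in\partial D$.

In particular, if $D\subset\mathbb{R}^{n}$ is bounded and strictly convex and $d$ is a proper metric with convex balls, then this holds for every fixed-point-free nonexpansive map, and $\xi_{f}$ depends continuously on $f$.
\end{theorem}

\begin{proof}
If $\overline{A}$ is compact, the midpoints of pairs $x,y\in\overline{A}$ with $\|x-y\|\geq\varepsilon$ form a compact set. It lies in $D$ by strict convexity, so it is bounded. Apply Lemma \ref{fix} and Theorem \ref{abstract} with $A=f(D)$. For a bounded domain in $\mathbb{R}^{n}$ take $A=D$ and use Corollary \ref{heins}.
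\end{proof}

Call a bounded domain $D$ \emph{uniformly convex} if for $A=D$ each set (\ref{mid}) is at positive distance from $\partial D$.

\begin{theorem}\label{uniform}
Let $D$ be uniformly convex. Suppose that $d$ satisfies (\ref{C}) and that sets at positive distance from $\partial D$ are bounded. For every nonexpansive $f:D\to D$ with unbounded orbits there is $\xi_{f}\in\partial D$ such that $f^{n_{i}}\to\xi_{f}$ in norm, uniformly on bounded sets, whenever $d(x,f^{n_{i}}(x))\to\infty$ for some $x$.

If $D$ is the unit ball of a uniformly convex space with modulus of convexity $\delta$, and $d$ is $d_{H}$ or $k_{D}$, then
\[
\|f^{n}(0)\|>1-\tfrac{1}{2}\delta(\varepsilon)^{2}\quad\Longrightarrow\quad\|f^{n}(0)-\xi_{f}\|\leq2\varepsilon.
\]
\end{theorem}

\begin{proof}
The first part follows from (\ref{est}) with $A=D$. In the ball, $d(0,z)$ is a constant multiple of $\artanh\|z\|$, and we may take $Q_{\varepsilon}=\{\|z\|\leq t\}$ with $t=1-\delta(\varepsilon)$. It remains to note that $\tanh(2\artanh t)=2t/(1+t^{2})\leq1-\frac{1}{2}\delta(\varepsilon)^{2}$.
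\end{proof}

One has to pass to escaping subsequences here, because an unbounded orbit in the Hilbert ball can have a bounded subsequence \cite{St}. The next result shows that in Theorem \ref{strict} it is not enough to have small convex balls, or completeness in place of properness. It also shows that Axiom 3' alone does not imply the Wolff--Denjoy theorem.

\begin{proposition}
There is a homeomorphism $f$ of $\Delta$ with an orbit accumulating at every point of $\partial\Delta$, which is an isometry of each of the following:
\begin{enumerate}
\item[(i)] a proper geodesic metric whose balls of radius at most some $r_{0}>0$ are convex;
\item[(ii)] a complete metric satisfying (\ref{C});
\item[(iii)] a proper metric satisfying Axiom 3'.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in\mathbb{C}$ put $\sigma=\sqrt{1+|z|^{2}}$ and $\Theta(z)=ze^{i\log\sigma}/(1+\sigma)$. This is a diffeomorphism of $\mathbb{C}$ onto $\Delta$. In orthonormal polar frames its real derivative $\Theta'$ is triangular, with diagonal entries $1/(\sigma+\sigma^{2})$ and $1/(1+\sigma)$ and a third entry $O(1/\sigma)$. Thus $\|\Theta'\|=O(1/\sigma)$ and $\|(\Theta')^{-1}\|=O(\sigma^{2})$. Since $\|\Theta''\|=O(\sigma^{-2})$, the bilinear maps $(\Theta')^{-1}\Theta''$ are uniformly bounded. For $c(t)=\Theta(z+re^{it})$ and $v=ie^{it}$ we have
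\[
\det(c',c'')=r^{2}\det\Theta'\cdot\big(1+r\det(v,(\Theta')^{-1}\Theta''(v,v))\big).
\]
Hence there is $r_{0}>0$ such that for all $z$ and $r\leq r_{0}$ the simple closed curve $c$ has positive curvature, and so bounds a convex set.

Let $d_{0}(\Theta(z),\Theta(w))=|z-w|$ and $f(\Theta(z))=\Theta(z+1)$. The orbit $\{\Theta(n)\}$ accumulates on the whole circle. The three metrics are $d_{0}$, $\min\{d_{0},r_{0}\}$ and $\log(1+d_{0})$. To check Axiom 3' for the last one, suppose that $\log(1+|z_{n}-w_{n}|)-\log(1+|w_{n}|)\to-\infty$. Then $|z_{n}-w_{n}|=o(|w_{n}|)$, and the bound on $\Theta'$ gives $\Theta(z_{n})-\Theta(w_{n})\to0$.
\end{proof}

\section{Attractors in convex domains}

We first describe what the argument of Section 3 gives without strict convexity.

\begin{theorem}\label{face}
Let $d$ satisfy Axiom 1' and (\ref{C}), and let $f:D\to D$ be a compact nonexpansive map without fixed points. Then there is a compact convex set $L\subset\partial D$ with $\Omega_{f}\subset\ch(L)$. Consequently $\Omega_{f}\subset\ch(\ch(\xi))$ for each $\xi\in L$, and if every point of $\partial D$ has only one supporting hyperplane, then $\co\Omega_{f}\subset\partial D$.
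\end{theorem}

\begin{proof}
The closed convex hull $K$ of $f(D)$ is compact, so its nonempty closed convex subsets form a compact space in the Hausdorff metric. Fix $x\in D$ and put $Q_{j}=B(x,j)$. Let $m\geq1$ be a record of $u_{n}=d(f^{n}(x),Q_{j})$. The convex set $K\cap B(f^{m}(x),u_{m})$ misses $Q_{j}$ and, as in the proof of Theorem \ref{abstract}, meets $f^{n}(Q_{j})$ for $1\leq n\leq m$. Taking a limit of the closures as $m\to\infty$, we obtain a compact convex set $L_{j}\subset K\setminus Q_{j}$ that meets $\overline{f^{n}(Q_{j})}$ for all $n\geq1$. A subsequence of $\{L_{j}\}$ converges to a compact convex set $L\subset K\setminus D\subset\partial D$.

Let $\eta=\lim_{i}f^{n_{i}}(z)\in\Omega_{f}$ and fix $j$. After passing to a subsequence we find $w_{i}\in Q_{j}$ such that $f^{n_{i}}(w_{i})$ tends to a point $\zeta_{j}\in L_{j}$. By (\ref{C}) the segments $[f^{n_{i}}(z),f^{n_{i}}(w_{i})]$ have uniformly bounded diameters, so by Lemmas \ref{calka} and \ref{fix} they leave every ball. Therefore $[\eta,\zeta_{j}]\subset\partial D$. Passing to a limit in $j$ gives $\zeta\in L$ with $[\eta,\zeta]\subset\partial D$.

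Finally, $L\subset\ch(\xi)$ for $\xi\in L$, and each of the convex sets $L$ and $[\eta,\zeta]$ lies in a supporting hyperplane. If there is only one such hyperplane at $\zeta$, these two coincide.
\end{proof}

To replace $L$ by a point we assume that
\begin{equation}
[z,\eta)\cap E_{z}(\eta,r)\neq\emptyset\quad\text{for all }z\in D,\ \eta\in\partial D,\ r\in\mathbb{R}.
\tag{R}\label{R}
\end{equation}
If segments are geodesics, then $d(p,y)-d(z,y)\to-d(z,p)$ as $y\to\eta$ for each $p\in[z,\eta)$. So Hilbert's metric satisfies (\ref{R}).

\begin{theorem}\label{star}
Let $d$ satisfy Axiom 1', (\ref{C}) and (\ref{R}). Let $f:D\to D$ be a nonexpansive map whose orbits are unbounded and relatively compact in norm.
\begin{enumerate}
\item[(i)] If $\overline{\Omega_{f}}$ is compact, then $\Omega_{f}\subset\ch(\xi)$ for some $\xi\in\overline{\Omega_{f}}$. This applies to every compact nonexpansive map without fixed points.
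\item[(ii)] If $D$ is strictly convex, then all orbits converge to the same point of $\partial D$.
\end{enumerate}
\end{theorem}

We shall attach a horofunction to each point of $\Omega_{f}$ and show that any finitely many of the resulting horoballs intersect. Fix $x\in D$, put $x_{n}=f^{n}(x)$ for $n\geq0$ and $x_{n}=x$ for $n<0$, and let $a_{n}=d(x,x_{n})$. By Lemma \ref{calka}, $a_{n}\to\infty$ and $\Omega_{f}\subset\partial D$. The functions
\[
\Phi_{n}(k,z)=d(z,x_{n-k})-a_{n},\qquad k\geq0,\ z\in D,
\]
satisfy $|\Phi_{n}(k,z)|\leq d(z,x)+ka_{1}$. Hence their cluster points in the topology of pointwise convergence form a compact set $X$. Each $h\in X$ equals $\lim_{\mathcal{U}}\Phi_{n}$ for a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$. The functions $h_{k}=h(k,\cdot)$ are $1$-Lipschitz, have convex sublevel sets, and satisfy
\begin{equation}\label{sub}
h_{0}(f^{k}(z))\leq h_{k}(z).
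\end{equation}
Define the shifts of $h$ by $(S^{l}h)_{k}=h_{k+l}-h_{l}(x)$. The same formula takes $\Phi_{n}$ to $\Phi_{n-l}$, so $S^{l}h\in X$. We call $h$ \emph{admissible} if $\sup_{k}h_{k}(x)<\infty$.

For a continuous function $u:D\to\mathbb{R}$ with convex sublevel sets, let
\[
Z(u)=\bigcap_{r\in\mathbb{R}}\overline{\{u\leq r\}}.
\]
This is a convex subset of $\partial D$. If $u(w)\leq r$ and $\eta\in\overline{\{u\leq r\}}$, then $u\leq r$ on $[w,\eta)$ by continuity. Thus each $\eta\in Z(u)$ satisfies
\begin{equation}\label{mono}
u\leq u(w)\text{ on }[w,\eta)\quad\text{for all }w\in D.
\end{equation}
Conversely, (\ref{mono}) and $\inf u=-\infty$ imply $\eta\in Z(u)$.

\begin{lemma}\label{center}
Let $h=\lim_{\mathcal{U}}\Phi_{n}$, $z\in D$ and $\eta=\lim_{\mathcal{U}}f^{n}(z)$. Then each $h_{k}$ is unbounded below on each segment $[w,\eta)$, $w\in D$. In particular $\eta\in Z(h_{k})$.
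\end{lemma}

\begin{proof}
We have $d(x_{n-k},f^{n}(z))\leq c$ for all $n$, where $c=d(x,z)+ka_{1}$. Hence $h_{k}(p)-h_{k}(w)\leq r+2c$ for $p\in E_{w}(\eta,r)$, and (\ref{R}) applies. Points of $[w,\eta)$ along which $h_{k}\to-\infty$ must tend to $\eta$.
\end{proof}

\begin{lemma}\label{cover}
Every $\eta\in\Omega_{f}$ belongs to $Z(h_{0})$ for some admissible $h\in X$.
\end{lemma}

\begin{proof}
The limit $c=\lim a_{n}/n$ exists by subadditivity. If $c>0$ we argue as in \cite{Ka}. Take a free ultrafilter containing the set of records of $a_{n}-cn/2$. The corresponding $h$ satisfies $h_{k}(x)\leq-ck/2$. It is admissible, and $\Omega_{f}\subset Z(h_{0})$ by (\ref{sub}).

Suppose that $c=0$. Write $\eta=\lim_{\mathcal{U}}f^{n}(z)$ and let $g=\lim_{\mathcal{U}}\Phi_{n}$. Since $g_{l}(x)\leq a_{l}=o(l)$, for each $j\geq1$ the sequence $g_{l}(x)-l/j$ attains its maximum at some $l=l_{j}$. Then $(S^{l_{j}}g)_{k}(x)\leq k/j$ for all $k$, so any cluster point $h\in X$ of $\{S^{l_{j}}g\}$ is admissible. By Lemma \ref{center} every $g_{l}$ satisfies (\ref{mono}), and hence so does $h_{0}$. The same lemma, applied to $h$, gives $\inf h_{0}=-\infty$. Thus $\eta\in Z(h_{0})$.
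\end{proof}

\begin{lemma}\label{fip}
If $h^{1},\ldots,h^{s}\in X$ are admissible and $r\in\mathbb{R}$, then the set $\bigcap_{j\leq s}\{h_{0}^{j}\leq r\}$ is nonempty and its closure meets $\Omega_{f}$.
\end{lemma}

\begin{proof}
We use induction on $s$, for all admissible families and all $r$ at once. For $s=0$ the set is $D$. Let $s\geq1$ and $h^{s}=\lim_{\mathcal{U}}\Phi_{n}$. For $j<s$ put
\[
c_{j}=\lim_{\mathcal{U}}h_{n}^{j}(x)\in[-\infty,\infty).
\]
If $c_{j}$ is finite, then $g^{j}=\lim_{\mathcal{U}}S^{n}h^{j}\in X$ is admissible, because $g_{k}^{j}(x)\leq\sup_{l}h_{l}^{j}(x)-c_{j}$. By the induction hypothesis there is $z\in D$ with $g_{0}^{j}(z)+c_{j}<r$ for all such $j$. Then $\lim_{\mathcal{U}}h_{n}^{j}(z)<r$ for every $j<s$, this limit being $-\infty$ when $c_{j}=-\infty$.

Let $G=\bigcap_{j<s}\{h_{0}^{j}\leq r\}$. By (\ref{sub}), the set of $n$ with $f^{n}(z)\in G$ belongs to $\mathcal{U}$. Hence $\eta=\lim_{\mathcal{U}}f^{n}(z)$ lies in $\overline{G}\cap\Omega_{f}$. For $w\in G$ we have $[w,\eta)\subset G$, and by Lemma \ref{center} this segment contains points arbitrarily close to $\eta$ at which $h_{0}^{s}\leq r$.
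\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
(i) By Lemma \ref{fip} and compactness, some $\xi\in\overline{\Omega_{f}}$ belongs to $Z(h_{0})$ for all admissible $h$. By Lemma \ref{cover}, for each $\eta\in\Omega_{f}$ there is $h\in X$ with
\begin{equation}\label{seg}
[\xi,\eta]\subset Z(h_{0})\subset\partial D.
\end{equation}
For compact maps without fixed points the hypotheses hold by Lemma \ref{fix}.

(ii) Now each $Z(h_{0})$ is a single point, so by Lemma \ref{center} the limit $\lim_{\mathcal{U}}f^{n}(z)$ does not depend on $z$. Thus $\Omega_{f}$ is the set of accumulation points of one orbit and is compact. By (i) it is a single point.
\end{proof}

\section{The case of the Kobayashi distance}

In this section $D$ is a bounded convex domain in a complex Banach space. Condition (\ref{R}) comes from the following inequality.

\begin{theorem}\label{sinh}
For all $y,z\in D$ and $s\in(0,1)$,
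\[
\sinh k_{D}(sz+(1-s)y,y)\leq\sqrt{s}\,\sinh k_{D}(z,y).
\]
\end{theorem}

\begin{proof}
We may assume that $y=0$. Let $\tanh k_{D}(z,0)<r<1$. By (\ref{lempert}) there is a $D$-valued map $\varphi$, holomorphic near $\overline{\Delta}$, with $\varphi(0)=0$ and $\varphi(r)=z$. Write $\varphi(\zeta)=\zeta\psi(\zeta)$, and on the Euclidean unit ball $\mathbb{B}\subset\mathbb{C}^{2}$ define
\[
\Psi(a,b)=\big(sa+\sqrt{s(1-s)}\,b\big)\psi(a).
\]
We claim that $\Psi(\mathbb{B})\subset D$. Given $(a,b)\in\mathbb{B}$, put
\[
\beta=\sqrt{s(1-|a|^{2})},\qquad\alpha=\frac{\sqrt{s(1-s)}\,b}{\beta},\qquad q(\zeta)=\alpha+\frac{\beta\zeta}{1-\bar{a}\zeta}.
\]
If $m$ is the normalized arc length on $\partial\Delta$, then
\[
\int|q|^{2}\,dm=\frac{(1-s)|b|^{2}}{1-|a|^{2}}+s<1.
\]
On $\partial\Delta$ we have $\bar{q}=\bar{\alpha}+\beta/(\zeta-a)$, so Cauchy's formula gives
\[
\int\varphi\,|q|^{2}\,dm=\beta q(a)\psi(a)=\Psi(a,b).
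\]
Since $\varphi(0)=0$, the point $\Psi(a,b)$ lies in the closed convex hull of the compact set $\varphi(\overline{\Delta})\subset D$. This hull is contained in $D$, which proves the claim.

The holomorphic map $\Psi$ sends $p=(r,0)$ to $sz$ and $p'=(r(1-s),-r\sqrt{s(1-s)})$ to $0$. As $\langle p,p'\rangle=|p'|^{2}=(1-s)r^{2}$, we obtain
\[
\sinh^{2}k_{D}(sz,0)\leq\sinh^{2}k_{\mathbb{B}}(p,p')=\frac{|1-\langle p,p'\rangle|^{2}}{(1-|p|^{2})(1-|p'|^{2})}-1=\frac{sr^{2}}{1-r^{2}}.
\]
It remains to let $r$ decrease to $\tanh k_{D}(z,0)$.
\end{proof}

\begin{corollary}\label{small}
For $z\in D$, $\eta\in\partial D$ and $s\in(0,1)$, the point $sz+(1-s)\eta$ belongs to $E_{z}(\eta,\frac{1}{2}\log s)$. Thus $k_{D}$ satisfies (\ref{R}), and all its small horoballs are nonempty.
\end{corollary}

\begin{proof}
Let $y\to\eta$ in Theorem \ref{sinh}. Then $sz+(1-s)y\to sz+(1-s)\eta\in D$ and both distances tend to infinity. Now use $\log\sinh t=t-\log2+o(1)$.
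\end{proof}

So both parts of Theorem \ref{star} apply to $k_{D}$. Part (i) can be sharpened as follows.

\begin{theorem}\label{kob}
Let $f:D\to D$ be a compact $k_{D}$-nonexpansive map without fixed points, for instance any fixed-point-free holomorphic self-map of a bounded convex domain in $\mathbb{C}^{n}$. Then there is $\xi\in\partial D$ such that $\Omega_{f}\subset\ch(\xi)$, and for each $\eta\in\Omega_{f}\setminus\{\xi\}$ the complex line through $\xi$ and $\eta$ does not meet $D$.
\end{theorem}

\begin{proof}
Take $\xi$ and $h=\lim_{\mathcal{U}}\Phi_{n}$ as in (\ref{seg}). By (\ref{lempert}) the functions $\frac{1}{2}e^{2a_{n}}\log\tanh k_{D}(\cdot,x_{n})$ are subharmonic on complex lines. Along $\mathcal{U}$ they converge to $v=-e^{-2h_{0}}$, uniformly on compact subsets of $D$ because the functions $\Phi_{n}(0,\cdot)$ are $1$-Lipschitz. So $v$ is subharmonic on complex lines as well.

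Suppose that the line meets $D$. It then contains a nondegenerate triangle $T$ with vertices $\xi$, $\eta$ and a point of $D$. Fix an interior point $p\in D$ of $T$, and let $\omega>0$ be the harmonic measure of the side $[\xi,\eta]$ at $p$. Given $r$, choose $q\in D$ with $h_{0}(q)\leq r$. For $0<t<1$ the homothety $\zeta\mapsto(1-t)\zeta+tq$ maps $T$ into $D$ and, by (\ref{mono}), maps $[\xi,\eta]$ into $\{h_{0}\leq r\}$. Since $v<0$, it follows that $v((1-t)p+tq)\leq-\omega e^{-2r}$. Letting $t\to0$ and then $r\to-\infty$ gives $v(p)=-\infty$, a contradiction.
\end{proof}

\section{An attractor that is not star-shaped}

We finally show that (\ref{R}) cannot be omitted from Theorem \ref{star}, so the set $L$ in Theorem \ref{face} cannot always be a point.

\begin{theorem}\label{example}
On the pyramid $D=\{(a,b,c)\in\mathbb{R}^{3}:|a|<b<1,\ 0<c<b\}$ there are a proper metric with convex balls, inducing the usual topology, and a fixed-point-free nonexpansive map with an orbit whose set of accumulation points is not contained in $\ch(\xi)$ for any $\xi\in\partial D$.
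\end{theorem}

Let $P=(-1,1)\times(0,\infty)$. The projective map $(x,w,v)\mapsto(x,1,v)/(1+w)$ takes $P\times(0,1)$ onto $D$ and preserves segments, so we work in $P\times(0,1)$. We write its points as $z=(p,v)$ with $p=(x,w)$, and we also use the coordinate $y\in\mathbb{R}$ given by $v=v(y)=e^{y}/(1+e^{y})$.

The map will move $p$ along a spiral $\gamma$ in $P$ and increase $y$ by summable amounts. Large distances will be allowed to grow only while $w$ is large, and this growth will be offset by the drift in $y$. The drift is given by
\[
\chi(y,t)=y+\tfrac{1}{2}\exp(-2\max\{y+t,0\}).
\]
The function $\chi$ is $1$-Lipschitz in the maximum norm, and since $v'(y)\leq e^{y}$,
\begin{equation}\label{drift}
0<v(\chi(y,t))-v(y)\leq e^{-t}.
\end{equation}

For a compact convex set $C\subset\mathbb{R}^{2}$ and a unit vector $e$, put
\[
b_{e}(p)=\max\{0,\min_{q\in C}\langle e,p-q\rangle\},\qquad\beta_{C}(p,p')=\sup_{|e|=1}|b_{e}(p)-b_{e}(p')|.
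\]

\begin{lemma}\label{barrier}
The pseudometric $\beta_{C}$ vanishes on $C\times C$, and
\[
|\dist(p,C)-\dist(p',C)|\leq\beta_{C}(p,p')\leq|p-p'|.
\]
For every bounded Lipschitz function $g$ and every $\delta>0$ there is $K$ such that $|g(p)-g(p')|\leq K\beta_{C}(p,p')$ whenever $\dist(p',C)\geq\delta$.
\end{lemma}

\begin{proof}
The first part follows from $\sup_{e}b_{e}=\dist(\cdot,C)$. If $\dist(p',C)\geq\delta$, then $b_{e}(p')\geq\delta/2$ for all $e$ in an arc whose length depends only on $\delta$ and $\diam C$. Some $e$ in this arc has $|\langle e,p-p'\rangle|\geq c|p-p'|$, where $c>0$ depends only on that length. Hence $\beta_{C}(p,p')\geq\min\{\delta/2,c|p-p'|\}$.
\end{proof}

Let $e_{0},e_{1},\ldots$ run cyclically through $(0,1),(1,0),(0,-1),(-1,0)$, and put $\ell_{k}=\langle e_{k},\cdot\rangle$. Thus $\ell_{k}=w$ when $4$ divides $k$. We construct times $0=s_{1}=t_{1}<s_{2}<t_{2}<\cdots$ and a polygonal path $\gamma:[0,\infty)\to P$ by induction.

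Step $k\geq1$ begins with $\gamma$ defined on $[0,t_{k}]$ and contained in a compact convex set $C_{k-1}$, on which $\ell_{k}$ is maximal at $\gamma(t_{k})$. It also begins with a number $\delta_{k-1}>0$ such that the closed $\delta_{k-1}$-neighbourhood of $C_{k-1}$ lies in $P$. Initially $\gamma(0)=(0,1)$, $C_{0}=\{\gamma(0)\}$ and $\delta_{0}=1/2$.\medskip

\noindent(a) \emph{The path.} Take a compact convex set $C'\subset P$ containing this neighbourhood and the rectangle $[-1+\frac{1}{k},1-\frac{1}{k}]\times[\frac{1}{k},k]$. Choose $q\in P$ at which both $\ell_{k}$ and $\ell_{k+1}$ exceed their maxima over $C'$. Choose $\alpha>0$ so small that the same holds for $\ell_{k+1}-\alpha\ell_{k}$, and let $q'\in P$ differ from $q$ by a positive multiple of $e_{k}+\alpha e_{k+1}$. Put $C_{k}=\co(C'\cup\{q,q'\})$. The functions $\ell_{k}$, $\ell_{k+1}$ and $\ell_{k+1}-\alpha\ell_{k}$ are all maximal on $C_{k}$ at $q'$.

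Continue $\gamma$ along two segments, to $\gamma(s_{k+1})=q$ and then to $\gamma(t_{k+1})=q'$, each at constant speed. The speeds must not exceed $1$, nor the numbers $1/K_{i}$ and $1/\Lip u_{i}$ for $1\leq i<k$ (see (b)), and they must obey the bounds set in (c). We also take them so small that $s_{k+1}\geq t_{k}+1$, $t_{k+1}\geq2s_{k+1}$, and the strictly increasing function $g_{k}=\ell_{k}\circ\gamma$ on $[s_{k},t_{k+1}]$ is concave.\medskip

\noindent(b) \emph{The clocks.} Extend $g_{k}$ to $\mathbb{R}$ by continuing its first and last affine pieces. Let $\mu$ and $\mu'$ be the affine functions of $\ell_{k}$ and of $\ell_{k+1}$, respectively, that equal $t$ at $\gamma(t)$ for $t\in[s_{k+1},t_{k+1}]$. Let $\lambda_{k}$ and $\kappa_{k}$ be the functions $g_{k}^{-1}\circ\ell_{k}$ and $\mu'$ with their values truncated to $[0,t_{k+1}]$. After the next step we shall have $\kappa_{k}=\min\{\lambda_{k+1},t_{k+1}\}$.

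By the choice of $\alpha$ and the concavity of $g_{k}$ we have $\mu'\leq\mu\leq g_{k}^{-1}\circ\ell_{k}$ on $C_{k}$. So $\kappa_{k}\leq\lambda_{k}$ there. Put $M_{k}=\Lip\kappa_{k}+\Lip\lambda_{k}$ and
\[
u_{k}=\max\{\lambda_{k},s_{k}\},\qquad\tau_{k}=\min\{t_{k+1},\ \lambda_{k}+M_{k}\dist(\cdot,C_{k})\}.
\]
Then $\lambda_{k}\leq\tau_{k}$ and $\kappa_{k}\leq\tau_{k}$ everywhere. Let $\varepsilon_{k}=e^{-t_{k+1}}/16$, and choose $\delta_{k}\leq\varepsilon_{k}/M_{k}$ small enough for the next step. By Lemma \ref{barrier} there is $K_{k}\geq\max\{M_{k}/\varepsilon_{k},k/\delta_{k}\}$ such that, for $g=\tau_{k}$ and for $g=\kappa_{k}$,
\begin{equation}\label{strong}
|g(p)-g(p')|\leq\tfrac{1}{16}K_{k}\beta_{C_{k}}(p,p')\quad\text{if }\dist(p',C_{k})\geq\delta_{k}.
\end{equation}

\noindent(c) \emph{Additional choices when $k=4j$.} Set $A_{0}=0$. Before choosing $q$, fix $a>0$ so small that the speed $2a$ obeys the bounds coming from earlier steps and $a$ is at most the slope of $g_{k}$ on $[s_{k},t_{k}]$. Put $b=w(\gamma(t_{k}))/a$. By (\ref{drift}) and compactness there is $m>0$ with
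\begin{equation}\label{m}
m\big(v(\chi(y,t))-v(y)\big)\geq b+1\quad\text{for }|y|\leq8t_{k},\ 0\leq t\leq t_{k}+1.
\end{equation}
Take $N\geq\max\{10(t_{k}+b+m+1),\,(A_{j-1}+1)(m+1/a)\}$ and define
\[
A_{j}=(j+4)N,\qquad G_{j}(z)=\frac{w}{a}+mv,\qquad r_{j}=\min\{j+2,\ G_{j}/N\}.
\]
Along the segment to $q$ let $w$ grow at rate $a$. Since $w$ is unbounded on $P$, we can take $w(q)$ so large that $s_{k+1}\geq3A_{j}$ and the speed is at most $2a$. Then
\begin{equation}\label{G}
|G_{j}(\gamma(t),v)-t|\leq N/10\quad\text{for }0\leq t\leq s_{k+1},\ 0<v<1.
\end{equation}
All speeds after time $s_{k+1}$ are required to be at most $a/(A_{j}+1)$. This completes the step. We suppress the dependence of $a,b,m,N$ on $j$.\medskip

The interiors of the sets $C_{k}$ exhaust $P$. Define
\[
\tau=\sup_{k}\tau_{k},\qquad\rho(p,p')=\sup_{k}\max\big\{|p-p'|,\ |u_{k}(p)-u_{k}(p')|,\ K_{k}\beta_{C_{k}}(p,p')\big\}.
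\]
On $C_{k}$ we have $\tau_{k+1}=\kappa_{k}\leq\tau_{k}$, and hence $\tau=\max_{i\leq k}\tau_{i}$. On $C_{k}\times C_{k}$ the terms involving $u_{i}$ and $\beta_{C_{i}}$ vanish for $i\geq k+2$. So $\rho$ is a metric inducing the usual topology. It is proper, since $\rho(\gamma(0),p)\geq K_{k}\delta_{k}\geq k$ for $p\notin C_{k+1}$. For $t\leq t_{k+1}$ we have $\gamma(t)\in C_{k}$ and $u_{k}(\gamma(t))=\max\{t,s_{k}\}$. Together with $\tau_{i}\leq t_{i+1}$ and the bounds on the speed, this gives
\begin{equation}\label{curve}
\tau(\gamma(t))=t,\qquad\rho(\gamma(t),\gamma(t'))\leq|t-t'|.
\end{equation}

\begin{lemma}\label{dich}
Let $\tau(p)<\tau(p')$ and write $\rho=\rho(p,p')$. Then either $\tau(p')-\tau(p)\leq\rho/8$, or there is $k$ such that
\begin{gather}
t_{k}\leq\lambda_{k}(p')\leq\tau(p')\leq\min\{t_{k+1},\lambda_{k}(p')+\varepsilon_{k}\},\label{B1}\\
\tau(p')-\tau(p)\leq\lambda_{k}(p')-\lambda_{k}(p)+\varepsilon_{k}\rho.\label{B2}
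\end{gather}
\end{lemma}

\begin{proof}
Take the least $k$ with $\tau(p')=\tau_{k}(p')$. Then $\tau_{k}(p)<t_{k+1}$, so
\[
\tau(p')-\tau(p)\leq\tau_{k}(p')-\tau_{k}(p)\leq\lambda_{k}(p')-\lambda_{k}(p)+M_{k}\beta_{C_{k}}(p,p'),
\]
which gives (\ref{B2}). If $\dist(p',C_{k})\geq\delta_{k}$, the first alternative holds by (\ref{strong}).

If $\lambda_{k}(p')<t_{k}$, then $k\geq2$ and $\lambda_{k}(p')=\kappa_{k-1}(p')\leq\tau_{k-1}(p')<\tau_{k}(p')$. Hence $p'\notin C_{k}$, and so $\dist(p',C_{k-1})\geq\delta_{k-1}$. By (\ref{strong}),
\[
\lambda_{k}(p')-\lambda_{k}(p)\leq\kappa_{k-1}(p')-\kappa_{k-1}(p)\leq\rho/16,
\]
and (\ref{B2}) again gives the first alternative. In the remaining case (\ref{B1}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
\emph{The metric.} Let
\[
\phi(t)=\sum_{j\geq0}\min\{1,\max\{t-A_{j},0\}\},\qquad t\geq0.
\]
This function is $1$-Lipschitz, equals $t$ on $[0,1]$, and otherwise grows only on the intervals $[A_{j},A_{j}+1]\subset(t_{4j},s_{4j+1})$, where it passes from $j$ to $j+1$. Since $A_{j}\geq2(A_{j-1}+1)$, we have $\phi(2t)\leq\phi(t)+1$. Thus $\phi(s+t)-\phi(t)\leq\min\{s,1\}\leq\phi(s)$ for $s\leq t$, so $\phi$ is subadditive. Define metrics
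\begin{align*}
d_{0}(z,z')&=\phi\big(\max\{\rho(p,p'),|y-y'|\}\big),\\
d(z,z')&=\max\Big\{d_{0}(z,z'),\ \sup_{j\geq1}\min\{j+1,|r_{j}(z)-r_{j}(z')|\}\Big\}.
\end{align*}
By the choice of $N$,
\[
|r_{j}(z)-r_{j}(z')|\leq\frac{\max\{|w-w'|,|y-y'|\}}{A_{j-1}+1}.
\]
So $d$ is finite, proper and induces the usual topology. As $\phi(t)\geq\min\{j,t/(A_{j-1}+1)\}$, we also get
\begin{equation}\label{low}
\min\{j,|r_{j}(z)-r_{j}(z')|\}\leq d_{0}(z,z').
\end{equation}
Each of $u_{k}$, $b_{e}$, $y$ and $r_{j}$ is a monotone function of an affine function of $(x,w,v)$. A closed $d$-ball is therefore an intersection of convex sets, and (\ref{C}) holds.

\emph{The map.} For $z=(p,v(y))$ put
\[
\theta=\max\{\tau(p),|y|/8\},\qquad T=\theta+e^{-\theta},\qquad f(z)=\big(\gamma(T),v(\chi(y,T))\big).
\]
By (\ref{drift}), $f$ has no fixed point. Primes will denote the corresponding quantities for a second point $z'$, and $\rho=\rho(p,p')$. We first show that
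\begin{equation}\label{T}
\phi(|T-T'|)\leq d(z,z').
\end{equation}
Assume that $\theta<\theta'$. Then $0\leq T'-T\leq(1-e^{-\theta'})(\theta'-\theta)$. If $\theta'=|y'|/8$, this is at most $|y-y'|$. Otherwise $\theta'=\tau(p')$ and $\theta'-\theta\leq\tau(p')-\tau(p)$, and we apply Lemma \ref{dich}. Its first alternative gives $T'-T\leq\rho$. In the second alternative, if $\lambda_{k}(p)\geq s_{k}$, then $\lambda_{k}=u_{k}$ at both points and
\[
T'-T\leq(1-e^{-t_{k+1}})(1+\varepsilon_{k})\rho\leq\rho.
\]
Suppose that $\lambda_{k}(p)<s_{k}$. Then $k\geq2$, $\rho\geq t_{k}-s_{k}\geq s_{k}$ and $T'-T\leq t_{k+1}$. If $4$ does not divide $k$, then $\phi$ is constant on $[s_{k},t_{k+1}]$ and (\ref{T}) follows. If $k=4j$, then $\phi(\rho)\geq j$ and $\phi(T'-T)\leq j+1$, so we may assume that $T'-T>A_{j}$. Now (\ref{B1}) gives $\lambda_{k}(p')\geq(j+3)N$, and $r_{j}(z')=j+2$ by (\ref{G}). On the other hand $G_{j}(z)\leq b+m\leq N$, so $r_{j}(z)\leq1$. Hence $d(z,z')\geq j+1$, which proves (\ref{T}).

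From (\ref{T}), (\ref{curve}) and the Lipschitz property of $\chi$ we obtain
\[
d_{0}(f(z),f(z'))\leq d(z,z').
\]
It remains to bound the $j$th term in $d(f(z),f(z'))$. In view of (\ref{low}) and by symmetry, we may assume that
\begin{equation}\label{case}
r_{j}(f(z'))-r_{j}(f(z))>j\quad\text{and}\quad d(z,z')<j+1.
\end{equation}
Then $\rho$, $|y-y'|$ and $|T-T'|$ are all smaller than $A_{j}+1$. Let $k=4j$.

By (\ref{G}), $r_{j}(\gamma(t),v)=j+2$ for $A_{j}\leq t\leq s_{k+1}$, and afterwards the speed of $\gamma$ is at most $a/(A_{j}+1)$. If both $T$ and $T'$ were at least $A_{j}$, the difference in (\ref{case}) would therefore be at most $(1+m)/N<1$. Hence $T,T'<s_{k+1}$, and (\ref{G}) yields
\[
\theta'-\theta\geq T'-T>(j-\tfrac{1}{5})N>(A_{j}+1)/8.
\]
This rules out $\theta'=|y'|/8$ as well as the first alternative of Lemma \ref{dich}. So $\theta'=\tau(p')$, and since $t_{k}<\theta'<s_{k+1}$, (\ref{B1}) holds with our $k$. Using (\ref{drift}) we get
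\[
G_{j}(f(z'))-G_{j}(z')\leq T'-\lambda_{k}(p')+me^{-T'}\leq(m+2)e^{-\theta'}\leq e^{-\theta}.
\]
For the other point we claim that
\[
G_{j}(f(z))-G_{j}(z)\geq e^{-\theta}.
\]
Indeed, $\lambda_{k}(p)\leq\theta$. If $\theta\geq t_{k}$, then $w(p)\leq w(\gamma(\theta))$, and the difference is at least $T-\theta=e^{-\theta}$. If $\theta<t_{k}$, then $w(p)/a\leq b$, and the difference is at least $1$ by (\ref{m}).

By (\ref{case}) we have $r_{j}(f(z))<2$, so $r_{j}=G_{j}/N$ at $f(z)$ and at $z$. The two estimates now give
\[
r_{j}(f(z'))-r_{j}(f(z))\leq r_{j}(z')-r_{j}(z).
\]
Thus $f$ is nonexpansive.

\emph{The orbit.} By (\ref{curve}) and induction, the orbit of $(\gamma(0),v(0))$ consists of points $(\gamma(\theta_{n}),v(y_{n}))$ with $0\leq y_{n}\leq\theta_{n}$ and
\[
\theta_{n+1}=\theta_{n}+e^{-\theta_{n}},\qquad0<y_{n+1}-y_{n}\leq e^{-2\theta_{n+1}}\leq\int_{\theta_{n}}^{\theta_{n+1}}e^{-t}\,dt.
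\]
So $y_{n}$ has a finite limit, while $\theta_{n}\to\infty$ in steps tending to $0$. By the choice of the points $q$, the path $\gamma$ accumulates at $(1,1)$, $(0,0)$ and $(-1,1)$, and hence so does $\{\gamma(\theta_{n})\}$. The corresponding orbit in $D$ accumulates at relative interior points of the three facets $a=b$, $b=1$ and $a=-b$. A segment in $\partial D$ that ends in the relative interior of a facet lies in that facet. These three facets have no common point, so no set $\ch(\xi)$ contains all three accumulation points.
\end{proof}

\end{document}
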